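\documentclass[aps,pra,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\ket}[1]{\left|#1\right\rangle}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Quantum coherence of interfering magnon condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the quantum coherence of non-interacting magnon states of the ferromagnetic Heisenberg chain when any fixed number of modes is macroscopically occupied. Below an explicit filling threshold, equal to full filling for incommensurate modes, every $l_p$ norm of the wave function grows at a rate given by a min--max principle. This fixes the logarithmic $l_1$ coherence per site and expresses the relative entropy of coherence through the dominant saddle points. The coherence density is maximal exactly when the occupied modes can form a wave of constant modulus. For incommensurate modes this singles out the single-mode state, whereas commensurate modes give maximal states with arbitrarily many components. In the dilute limit, interference costs less than one bit per magnon. For two incommensurate modes we obtain a closed formula, which reduces to $\nu\ln[(2-\nu)/\nu]$ when they share the filling $\nu$ equally, and we derive the resulting coherence thermodynamics.
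\end{abstract}

\maketitle

\section{Introduction}

Quantum coherence (QC), the superposition of the states of a preferred basis, is what interference experiments detect and what many quantum protocols consume. It can be quantified as a resource~\cite{Baumgratz,Streltsov}, and one of its measures, the relative entropy of coherence, is the rate at which coherent qubits can be distilled from a state~\cite{Winter}. For a pure many-body state this measure is the Shannon entropy of the configurations~\cite{Stephan}. Its extensive part involves exponentially many amplitudes and is seldom known exactly.

Magnons are a natural source of QC. They carry information without moving charge~\cite{Chumak}, and they condense at room temperature~\cite{Demokritov}. A magnon condensate need not occupy a single mode: in magnetic films it forms at two opposite wave vectors, and the two components interfere~\cite{Nowik}.

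The many-magnon states of the Heisenberg chain were studied by Morimae, Sugita, and Shimizu in connection with macroscopic entanglement~\cite{Morimae}. Vieira and de Paula~\cite{Vieira} analyzed their QC. They showed that a single-mode state is maximally coherent, that its coherence per site is the binary entropy of the filling, and that the associated coherence thermodynamics is that of a two-level gas. With several modes the amplitudes are permanents of complex matrices, and the coherence was left as an unevaluated sum. The closest results known to us are those of Ye and Zhang~\cite{Ye}, who computed the Shannon entropy of two quasiparticles analytically, and of three and four numerically, and found exceptional values at commensurate momentum differences. We know of no evaluation for several modes at finite density.

In this work, we treat any fixed number of macroscopically occupied modes, with arbitrary momenta. We obtain a min--max formula for the coherence density, characterize the states that attain the maximum, and show that every subsystem carries its proportional share. We then solve the two-mode problem at all fillings and find the loss of coherence in the dilute limit.

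Our method builds on three known ideas. The first is to write interfering number states as superpositions of waves with definite phases~\cite{Javanainen,Castin}. The second is the saddle-point evaluation of permanents with repeated rows~\cite{Shchesnovich}. The third is the choice of integration contours by Morse theory, as in analytic combinatorics~\cite{Baryshnikov}. The main new step is a lower bound that excludes cancellations, however many or degenerate the saddle points are.

Section~\ref{II} defines the states and determines their norms. Section~\ref{III} contains the results on QC. Section~\ref{IV} applies them to coherence thermodynamics, and Section~\ref{V} summarizes what is proved and what remains open.

\section{Magnon states}
\label{II}

Consider a ring of $N$ spins $1/2$ with $H=-J\sum_l\sigma_l\cdot\sigma_{l+1}$ and $J>0$. For $k\in 2\pi\mathbb Z/N$, the operator $S_k^+=\sum_l e^{ikl}\sigma_l^+$ creates a magnon of energy $\epsilon_k=8J\sin^2(k/2)$ on the ground state $\ket{\downarrow^{\otimes N}}$. Placing $m_j\ge1$ magnons in each of $r$ modes $k_1,\dots,k_r$, distinct modulo $2\pi$, gives
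\begin{equation}\label{state}
\Psi=\prod_{j=1}^r\frac{(S^+_{k_j})^{m_j}}{m_j!}\ket{\downarrow^{\otimes N}}
=\frac{1}{\prod_j m_j!}\sum_{\mathbf l}f_{\mathbf{kl}}\ket{\mathbf l},
\qquad
f_{\mathbf{kl}}=\sum_{\pi\in S_m}e^{i\mathbf k_\pi\cdot\mathbf l}.
\end{equation}
Here $m=\sum_jm_j$, the list $\mathbf k$ contains each $k_j$ exactly $m_j$ times, and $\mathbf l$ runs over the sets of $m$ flipped sites. The normalized vectors $\psi=\Psi/\|\Psi\|_2$ are the states of Refs.~\cite{Morimae,Vieira}. At finite density they are in general not eigenstates of $H$. We write $\|\Psi\|_p$ for the $l_p$ norm of the amplitudes.

\medskip\noindent\emph{Thermodynamic limit.}
We let $N\to\infty$ with $r$ fixed, $m_j/N\to\nu_j>0$, and total filling $\nu=\sum_j\nu_j<1$. The momenta may depend on $N$ in any way. After passing to a subsequence, each relation $\sum_ja_jk_j=0\pmod{2\pi}$ with $a\in\mathbb Z^r$ either holds for all large $N$ or fails for all large $N$. We call those that hold \emph{resonances}. They define a closed subgroup of the torus $\mathbb T^r$ of $r$ unit complex numbers,
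\begin{equation}
G=\Big\{g\in\mathbb T^r:\ \prod_jg_j^{a_j}=1\text{ for every resonance }a\Big\}.
\end{equation}
Let $\av{\cdot}$ denote the Haar average over $G$, and put $g^{(l)}=(e^{ik_1l},\dots,e^{ik_rl})$. Checking on characters shows that $N^{-1}\sum_lu(g^{(l)})\to\av{u}$ for every continuous $u$ on $\mathbb T^r$. The convergence is uniform when $u$ depends continuously on a parameter in a compact set. In particular, $\av{g_i\bar g_j}=\delta_{ij}$.

A classical wave with mode amplitudes $z\in\mathbb C^r$ is described by
\begin{equation}
\phi_z(g)=\sum_jz_jg_j,\qquad v_z(g)=\ket{\downarrow}+\phi_z(g)\ket{\uparrow}\in\mathbb C^2 .
\end{equation}
Let $\nu_*$ be the infimum, over $z\neq0$, of the Haar measure of the set where $\phi_z\ne0$. Since $\av{|\phi_z|^2}=|z|^2$ and $|\phi_z|^2\le r|z|^2$, we always have
\begin{equation}\label{support}
\nu_*\ge 1/r ,
\end{equation}
which is the uncertainty principle of Ref.~\cite{Donoho}. Two modes are \emph{commensurate} if $q(k_i-k_j)=0$ is a resonance for some integer $q\neq0$. If no two modes are commensurate, the $g_j$ restrict to distinct characters of the identity component of $G$, which is a torus. Then $\phi_z$ is a nonzero trigonometric polynomial on each component, and $\nu_*=1$.

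\medskip\noindent\emph{Contour representation.}
Because $(\sigma_l^+)^2=0$, we have $\exp(\sum_jz_jS^+_{k_j})\ket{\downarrow^{\otimes N}}=\bigotimes_lv_z(g^{(l)})$. Cauchy's formula gives
\begin{equation}\label{cauchy}
\Psi=\int_\Gamma \prod_jz_j^{-m_j}\bigotimes_{l}v_z(g^{(l)})\;\omega,
\qquad
\omega=\bigwedge_{j}\frac{dz_j}{2\pi iz_j}.
\end{equation}
The $r$-th homology of $\mathcal M=(\mathbb C\setminus\{0\})^r$ is one-dimensional. Hence $\Gamma$ can be any piecewise smooth $r$-cycle in $\mathcal M$, with real coefficients, such that $\int_\Gamma\omega=1$. We call such a cycle a \emph{contour}. The simplest contours are the tori on which all $|z_j|$ are constant. For $1\le p\le\infty$ define
\begin{equation}\label{Phi}
\Phi_p(z)=\av{\ln\|v_z\|_p}-\sum_j\nu_j\ln|z_j|,
\qquad
E_p=\inf_\Gamma\,\max_{z\in\Gamma}\Phi_p(z).
\end{equation}
The triangle inequality in Eq.~\eqref{cauchy} shows that, at any filling and for any contour,
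\begin{equation}\label{upper}
\limsup_{N\to\infty} N^{-1}\ln\|\Psi\|_p\le\max_\Gamma\Phi_p .
\end{equation}

For $\nu<\nu_*$ the sublevel sets of $\Phi_p$ are compact. To see this, take $\nu<\nu'<\nu_*$. By compactness of the unit sphere, there is $\delta>0$ such that, for every $z\ne0$,
\begin{equation}\label{spread}
|\phi_z|>\delta|z|\quad\text{on a subset of $G$ of measure at least }\nu'.
\end{equation}
With $\ln^+=\max(\ln,0)$, it follows that
\begin{equation}
\Phi_p(z)\ge(\nu'-\nu)\ln^+|z|+\sum_j\nu_j\big(\ln^+|z|-\ln|z_j|\big)-\text{const}.
\end{equation}
The right-hand side diverges when $|z|\to\infty$ or some $z_j\to0$.

\medskip\noindent\emph{Absence of cancellations.}
The integrand in Eq.~\eqref{cauchy} oscillates, so $\Psi$ could be exponentially smaller than the bound~\eqref{upper}, or even zero. We exclude this by testing $\Psi$ against a product vector adapted to one saddle point.

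Call a family of norms $\mathcal N_g$ on $\mathbb C^2$, indexed by $g\in\mathbb T^r$, \emph{regular} if $\mathcal N_g(v)$ is smooth in $(g,v)$ for $v\ne0$ and $\mathcal N_g(v)^2-a|v|^2$ is convex for some fixed $a>0$. The Euclidean norm is regular. Let $\Phi$ be defined as in Eq.~\eqref{Phi}, with $\mathcal N_g(v_z(g))$ in place of $\|v_z(g)\|_p$.

\begin{lemma}\label{saddle}
Let $z_0$ be a critical point of $\Phi$. Suppose that there is a contour $\Gamma=\alpha D+\Gamma'$, where $\alpha\ne0$, $D$ is a smoothly embedded $r$-disc centered at $z_0$, the chain $\Gamma'$ avoids $z_0$, and $\Phi\le\Phi(z_0)$ on $D$ and $\Gamma'$. Then there are linear functionals $w_g$ with $|w_g(v)|\le\mathcal N_g(v)$ such that $W=\bigotimes_lw_{g^{(l)}}$ satisfies $N^{-1}\ln|W\Psi|\to\Phi(z_0)$.
\end{lemma}

\begin{proof}
Let $w_g$ be the complex-linear functional whose real part is the derivative of $\mathcal N_g$ at $v_0=v_{z_0}(g)$. Homogeneity and phase invariance give $w_g(v_0)=\mathcal N_g(v_0)$. Rescale $v\neq0$ and $v_0$ to vectors $u$ and $u_0$ of unit $\mathcal N_g$ norm, with $w_g(u)\ge0$ and $w_g(u_0)=1$. The convexity assumption gives
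\begin{equation}
1\ge1+2[w_g(u)-1]+a|u-u_0|^2 ,
\end{equation}
so $w_g(u)\le\exp(-a|u-u_0|^2/2)$. In particular, $|w_g(v)|\le\mathcal N_g(v)$.

Now take $v=v_z(g)$, with $z$ in a compact neighborhood of $\Gamma$. Then $|u-u_0|$ is at least a constant times $|\det(v,v_0)|=|\phi_{z-z_0}(g)|$. The average of $|\phi_{z-z_0}|^2$ over the sites is $|z-z_0|^2$. Writing $W\Psi=\int_\Gamma I_N\,\omega$ by means of Eq.~\eqref{cauchy}, we obtain, uniformly and for some $a'>0$,
\begin{equation}\label{decay}
N^{-1}\ln|I_N(z)|\le\Phi(z)-a'|z-z_0|^2+o(1).
\end{equation}

On a fixed small ball around $z_0$ no factor of $I_N$ vanishes. There $I_N=e^{NF_N}$, where the holomorphic functions $F_N$ converge uniformly to
\begin{equation}
F(z)=\av{\ln w_g(v_z(g))}-\sum_j\nu_j\ln z_j .
\end{equation}
By Eq.~\eqref{decay}, $\Re F\le\Phi-a'|z-z_0|^2$, with equality at $z_0$. Since $z_0$ is critical for $\Phi$, we get $F'(z_0)=0$.

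Parametrize $D$ by $\gamma(t)$, with $t\in\mathbb R^r$ and $\gamma(0)=z_0$, and let $L=\gamma'(0)$, a complex $r\times r$ matrix. The Hessian of $F\circ\gamma$ at $0$ is $-B=L^TF''(z_0)L$. On $D$ we have $\Re F\le\Re F(z_0)-a'|z-z_0|^2$, so the complex symmetric matrix $B$ has positive definite real part. Thus $B$ is invertible, and so are $L$ and $F''(z_0)$. It follows that $F_N$ has a critical point $z_N\to z_0$.

Multiply $\Gamma$ componentwise by $z_N/z_0$. This preserves its homology class and the form $\omega$, and it replaces $\gamma$ by $\gamma_N$ with $\gamma_N(0)=z_N$. The functions $F_N\circ\gamma_N$ are stationary at $0$ and converge to $F\circ\gamma$ with all derivatives. For a small fixed $t_0$ and large $N$, their real parts therefore fall by at least a constant times $|t|^2$ on $|t|\le t_0$. Substituting $t=\tau/\sqrt N$ and using dominated convergence, we find
\begin{equation}
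N^{r/2}e^{-NF_N(z_N)}\int_{\gamma_N(|t|\le t_0)}I_N\,\omega\ \longrightarrow\
\frac{\det L}{\prod_j2\pi i\,z_{0j}}\int_{\mathbb R^r}e^{-\tau^TB\tau/2}d\tau .
\end{equation}
The Gaussian integral equals $(2\pi)^{r/2}(\det B)^{-1/2}$, so the limit is nonzero. Finally, $\Re F_N(z_N)\to\Phi(z_0)$, and by Eq.~\eqref{decay} the rest of the contour contributes an exponentially smaller amount.
\end{proof}

We can now show that the bound~\eqref{upper} is sharp.

\begin{theorem}\label{norms}
If $\nu<\nu_*$, then $N^{-1}\ln\|\Psi\|_p\to E_p$ for every $1\le p\le\infty$.
\end{theorem}

\begin{proof}
Only the lower bound is needed. We perturb the norm so that Lemma~\ref{saddle} applies. Fix $0<\varepsilon<1/4$. Average $\|Uv\|_p^2$ over $U\in U(2)$ with a smooth probability density concentrated near the identity, and add a small multiple of $|v|^2$. Since $U(2)$ acts transitively on spheres, the result is smooth for $v\ne0$. It is the square of a regular norm $\mathcal N$, which we can choose with $|\ln\mathcal N(v)-\ln\|v\|_p|\le\varepsilon$.

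Let $\chi$ be a smooth real function of compact support on $\mathbb C$, equal to $1$ at all values $\phi_z(g)$ with $z$ in the compact set $\{\Phi_p\le E_p+2\}$. For $b\in\mathbb C^r$ and $\xi=v_\uparrow/v_\downarrow$, put
\begin{equation}
\mathcal N_g(v)=\mathcal N(v)\exp\Big[\chi(\xi)\Re\Big(\xi\sum_jb_j\bar g_j\Big)\Big].
\end{equation}
For small $b$ the Hessian of $\mathcal N_g^2$ stays positive definite. Thus $\mathcal N_g$ is a regular family of norms, within a factor $e^{2\varepsilon}$ of $\|\cdot\|_p$. The corresponding function $\Phi$ and its min--max value $E$ differ from $\Phi_p$ and $E_p$ by at most $2\varepsilon$.

The compact set $\{\Phi\le E+1\}$ lies in $\{\Phi_p<E_p+2\}$. Since $\av{\phi_z\bar g_j}=z_j$, on the latter set $\Phi$ is a fixed smooth function plus $\Re\sum_jb_jz_j$. By Sard's theorem applied to the gradient of this fixed function, we can choose $b$ so that all critical points of $\Phi$ in $\{\Phi\le E+1\}$ are nondegenerate.

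We use the basic theorem of Morse theory (Ref.~\cite{Milnor}, Theorems 3.1 and 3.2 and Remark 3.3). For small $\eta>0$, the set $\{\Phi\le E+\eta\}$ deformation retracts onto the union of $\{\Phi\le E-\eta\}$ and disjoint smooth discs, one centered at each critical point of height $E$. On each disc $\Phi=E-|t|^2$. The first set contains a contour, by the definition of $E$. This contour is therefore homologous to
\begin{equation}
\sum_i\alpha_iD_i+\Gamma',
\end{equation}
where the $D_i$ are the discs of dimension $r$, and $\Gamma'$ is a chain in the open set $\{\Phi<E\}$, which can be taken piecewise smooth. Some $\alpha_i$ is nonzero, for otherwise $\Gamma'$ would be a contour with maximum below $E$.

Lemma~\ref{saddle} applies at the center of that disc. H\"older's inequality gives $|W\Psi|\le e^{2\varepsilon N}\|\Psi\|_p$, and so $\liminf N^{-1}\ln\|\Psi\|_p\ge E_p-4\varepsilon$. Letting $\varepsilon\to0$ completes the proof.
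\end{proof}

\section{Quantum coherence}
\label{III}

We measure QC in the basis $\{\ket{\mathbf l}\}$. The relative entropy of coherence is $C_r(\rho)=S(\rho_I)-S(\rho)$, where $S$ is the von Neumann entropy and $\rho_I$ is the diagonal part of $\rho$~\cite{Baumgratz}. The logarithmic $l_1$ coherence is $C_{\ln}(\rho)=\ln\sum_{ij}|\rho_{ij}|$~\cite{Rana,Vieira}. For the pure state $\psi$, both are R\'enyi entropies of the configuration probabilities,
\begin{equation}\label{renyi}
R_{p/2}=\Big(\frac1p-\frac12\Big)^{-1}\ln\frac{\|\Psi\|_p}{\|\Psi\|_2},
\qquad C_{\ln}=R_{1/2},\qquad C_r=\lim_{p\to2}R_{p/2}.
\end{equation}
These entropies decrease with $p$, so $C_r\le C_{\ln}\le\ln\binom Nm$. Per site, the upper bound tends to $s(\nu)=-\nu\ln\nu-(1-\nu)\ln(1-\nu)$.

\medskip\noindent\emph{Finite chains.}
A single-mode state attains $\ln\binom Nm$~\cite{Vieira}. The following proposition gives a converse and reduces the coherence of subsystems to that of the whole chain.

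\begin{proposition}\label{finite}
Let $\Psi\neq0$, with $N$ and $r$ arbitrary.

(a) If $r\ge2$ and $(m-1)(r^2-r+1)<N$, then $C_r(\psi)<\ln\binom Nm$.

(b) For any set $A$ of $n$ sites, connected or not, the reduced state $\rho_A$ satisfies
\begin{equation}\label{subsystem}
\frac nN\,C_r(\psi)-\sum_j\ln(m_j+1)\le C_r(\rho_A)\le\frac nN\,C_r(\psi).
\end{equation}
\end{proposition}

\begin{proof}
(a) Suppose that $|f_{\mathbf{kl}}|^2$ takes the same value $f_0$ on all configurations, and extend $f_{\mathbf{kl}}$ to all $\mathbf l\in\mathbb Z_N^m$. In each variable, $|f_{\mathbf{kl}}|^2-f_0$ contains at most $r^2-r+1$ frequencies. By the argument for Eq.~\eqref{support}, a nonzero function of this kind is nonzero on at least $N/(r^2-r+1)>m-1$ sites.

Suppose that $|f_{\mathbf{kl}}|^2-f_0$ vanishes whenever $l_1,\dots,l_t$ are distinct. For distinct $l_1,\dots,l_{t-1}$, it is supported on at most $t-1$ values of $l_t$, so it vanishes for all $l_t$. Descending from $t=m$, we see that $|f_{\mathbf{kl}}|$ is constant on $\mathbb Z_N^m$. But it equals $m!$ at $\mathbf l=0$, and $(m-1)!\,|\sum_jm_je^{ik_j}|<m!$ at $\mathbf l=(1,0,\dots,0)$.

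(b) Let $Y_A$ be the Shannon entropy of the spins in $A$, let $\bar A$ be the complement, and let $Y=C_r(\psi)$. Shearer's inequality~\cite{Shearer} states that if some sets cover every site $n$ times, their entropies sum to at least $nY$. The configuration probabilities are translation invariant, so applying it to the translates of $A$ and of $\bar A$ gives $Y_A\ge nY/N$ and $Y_{\bar A}\ge(N-n)Y/N$. Holevo's bound~\cite{Holevo} limits the mutual information to $Y_A+Y_{\bar A}-Y\le S(\rho_A)$. Since $C_r(\rho_A)=Y_A-S(\rho_A)$,
\begin{equation}
\frac nNY-S(\rho_A)\le C_r(\rho_A)\le Y-Y_{\bar A}\le\frac nNY .
\end{equation}
Splitting each $S^+_{k_j}$ into its parts on $A$ and $\bar A$ writes $\Psi$ as a sum of $\prod_j(m_j+1)$ product vectors. Hence $S(\rho_A)\le\sum_j\ln(m_j+1)$.
\end{proof}

The strict inequality assumed in (a) cannot be relaxed, since the two-mode state with $N=3$ and $m=2$ is maximally coherent. By (b), every statement below about $C_r(\psi)/N$ also holds for $C_r(\rho_A)/n$ whenever $n/\ln N\to\infty$.

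\medskip\noindent\emph{Coherence density.}
The wave $z$ has local occupation and entropy density
\begin{equation}
x_z=\frac{|\phi_z|^2}{1+|\phi_z|^2},\qquad h(z)=\av{s(x_z)}.
\end{equation}
The critical points of $\Phi_2$ are the solutions of
\begin{equation}\label{critical}
z_j\av{\frac{g_j\,\overline{\phi_z}}{1+|\phi_z|^2}}=\nu_j,\qquad j=1,\dots,r .
\end{equation}
Summing over $j$ gives $\av{x_z}=\nu$. Let $K$ be the set of critical points with $\Phi_2=E_2$, which we call \emph{dominant}.

\begin{theorem}\label{density}
If $\nu<\nu_*$, then
\begin{equation}\label{Cln}
\lim_{N\to\infty}\frac{C_{\ln}(\psi)}N=2(E_1-E_2).
\end{equation}
Moreover, $K$ is compact and nonempty, and
\begin{equation}\label{Cr}
\min_Kh\le\liminf_{N\to\infty}\frac{C_r(\psi)}N\le\limsup_{N\to\infty}\frac{C_r(\psi)}N\le\max_Kh .
\end{equation}
In particular, $C_r(\psi)/N$ converges when all dominant waves have the same entropy density.
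\end{theorem}

\begin{proof}
Equation~\eqref{Cln} follows from Theorem~\ref{norms} and Eq.~\eqref{renyi}. The set $K$ is closed and lies in a compact sublevel set. We first establish the following property.

(P) For each neighborhood $U$ of $K$ there is $\eta>0$ such that, for all small $\varepsilon>0$, some contour has $\Phi_2\le E_2+\varepsilon$ everywhere and $\Phi_2\le E_2-\eta$ outside $U$.

Use the flat metric in the coordinates $\ln z_j$, and choose $\delta$ so that $U$ contains the $2\delta$-neighborhood of $K$. By compactness there are $\eta_0,\kappa>0$ such that $|\nabla\Phi_2|\ge\kappa$ at all points with $|\Phi_2-E_2|\le\eta_0$ outside the $\delta$-neighborhood of $K$. Put $\eta=\min\{\eta_0,\delta\kappa^2/(2+2\kappa)\}$ and take $\varepsilon\le\eta$.

Start from a contour with $\Phi_2\le E_2+\varepsilon$ and let it flow for a time $\delta$ along $-\nabla\Phi_2/(1+|\nabla\Phi_2|)$. The speed is below one, so a point that ends outside $U$ never enters the $\delta$-neighborhood of $K$. It either falls below $E_2-\eta_0$ or descends by at least $2\eta$. This proves (P). If $K$ were empty, we could take $U$ empty and contradict the definition of $E_2$.

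Next, write $\Phi_p-\Phi_2=(1/p-1/2)\,h_p$, where $h_p(z)$ is the average over $G$ of the binary R\'enyi entropy of order $p/2$ of $x_z$. We have $0\le h_p\le\ln2$, and $h_p\to h$ uniformly as $p\to2$. Insert the contours of (P) in Eq.~\eqref{upper} and let $\varepsilon\to0$. For $p$ close enough to $2$, the part outside $U$ does not determine the bound, and
\begin{equation}
\limsup N^{-1}\ln\|\Psi\|_p\le E_2+\sup_U\,(1/p-1/2)\,h_p .
\end{equation}
We also know that $N^{-1}\ln\|\Psi\|_2\to E_2$. For $p<2$, Eq.~\eqref{renyi} and $C_r\le R_{p/2}$ give $\limsup C_r/N\le\sup_Uh_p$. For $p>2$, the inequality $C_r\ge R_{p/2}$ gives $\liminf C_r/N\ge\inf_Uh_p$. Letting $p\to2$ and then shrinking $U$ proves Eq.~\eqref{Cr}.
\end{proof}

The same proof gives a criterion that needs no restriction on the filling.

\begin{lemma}\label{torus}
Let $\nu<1$. Suppose that a critical point $z_0$ of $\Phi_2$ maximizes $\Phi_2$ on the torus $T=\{|z_j|=|z_{0j}|\}$. Then Eq.~\eqref{Cr} holds with $K$ replaced by the set of maximizers on $T$.
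\end{lemma}

\begin{proof}
Equation~\eqref{upper} and Lemma~\ref{saddle}, with $\Gamma=T$ and the Euclidean norm, give $N^{-1}\ln\|\Psi\|_2\to\Phi_2(z_0)$. The contour $T$ has property (P) at the level $\Phi_2(z_0)$, so the last paragraph of the preceding proof applies.
\end{proof}

\medskip\noindent\emph{Maximal coherence.}
Say that the modes admit a \emph{flat wave} if, for some phases $\theta_j$,
\begin{equation}\label{flat}
\Big|\sum_j\sqrt{\nu_j}\,e^{i\theta_j}g_j\Big|\quad\text{is constant on }G .
\end{equation}

\begin{theorem}\label{maximal}
If a flat wave exists, then $C_r(\psi)/N$ and $C_{\ln}(\psi)/N$ tend to $s(\nu)$, at any filling $\nu<1$. If none exists and $\nu<\nu_*$, then $\limsup C_r(\psi)/N<s(\nu)$.
\end{theorem}

\begin{proof}
Given a flat wave, put $z_{0j}=e^{i\theta_j}\sqrt{\nu_j/(1-\nu)}$. Then $|\phi_{z_0}|^2=\nu/(1-\nu)$ on $G$, and Eq.~\eqref{critical} holds. On the torus through $z_0$, the average $\av{|\phi_z|^2}=|z|^2$ is constant. By strict concavity of the logarithm, the maximizers of $\Phi_2$ on this torus are exactly the points at which $|\phi_z|$ is constant on $G$. They all have $h=s(\nu)$. Lemma~\ref{torus} and $C_r\le C_{\ln}\le\ln\binom Nm$ prove the first claim.

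Conversely, if $\limsup C_r/N=s(\nu)$, Theorem~\ref{density} provides $z\in K$ with $\av{s(x_z)}\ge s(\nu)$. Since $\av{x_z}=\nu$ and $s$ is strictly concave, $x_z=\nu$ throughout $G$. Equation~\eqref{critical} then becomes $(1-\nu)|z_j|^2=\nu_j$, so $z$ defines a flat wave.
\end{proof}

If $r\ge2$ and no two modes are commensurate, there is no flat wave. Indeed, order lexicographically the frequencies of the $g_j$ on the identity component of $G$. The difference between the largest and the smallest occurs only once in $|\phi_z|^2$ and cannot cancel. Since $\nu_*=1$ here, \emph{every such multi-mode state loses an extensive amount of $C_r$, at every filling}.

Commensurate modes can behave differently. If $k_2-k_1=\pi$, the wave $\sqrt{\nu_1}\,g_1+i\sqrt{\nu_2}\,g_2$ is flat for any $\nu_1,\nu_2$. If $k_j=k_0+2\pi j/r$ and the fillings are equal, the phases $\theta_j=\pi j(j+r)/r$ have zero periodic autocorrelation~\cite{Chu}, and so they give a flat wave. Maximal coherence density is thus compatible with any number of condensates.

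\medskip\noindent\emph{Independent modes.}
Suppose that no nonzero resonance has $\sum_ja_j=0$. This is the generic case; an example is $k_j=2\pi\lfloor N\alpha_j\rfloor/N$ with $1,\alpha_1,\dots,\alpha_r$ rationally independent. The ratios $g_j/g_1$, $j\ge2$, are then independent and uniform, $\nu_*=1$, and $\Phi_p$ depends only on the moduli $|z_j|$. The torus through a minimizer is an optimal contour, so
\begin{equation}\label{independent}
E_p=\min_{\varrho_j>0}\Big\{\int\ln\Big\|\Big(1,\sum_j\varrho_je^{i\theta_j}\Big)\Big\|_p\prod_j\frac{d\theta_j}{2\pi}-\sum_j\nu_j\ln\varrho_j\Big\}.
\end{equation}
The complex Hessian of $\Phi_2$ in a direction $\zeta\ne0$ is $\frac12\av{|\phi_\zeta|^2(1+|\phi_z|^2)^{-2}}>0$. Being independent of the phases, $\Phi_2$ is therefore strictly convex in the variables $\ln|z_j|$. The set $K$ is the single torus of its minimizers, and $C_r/N$ converges to the value of $h$ there.

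\medskip\noindent\emph{Two modes.}
For $r=2$ the calculation is explicit. Parametrize the moduli by $y_1,y_2\in(0,1)$ through
\begin{equation}
|z_j|^2=Py_j,\qquad P=\frac1{(1-y_1)(1-y_2)},\qquad t=\sqrt{y_1y_2}.
\end{equation}
This is a smooth bijection onto the positive quadrant, and for every angle $\vartheta$,
\begin{equation}\label{factor}
1+X=P\,|1+te^{i\vartheta}|^2,\qquad X=\big||z_1|+|z_2|e^{i\vartheta}\big|^2 .
\end{equation}
If the modes are incommensurate, the relative phase $\vartheta$ is uniform, and
\begin{equation}\label{twoPhi}
2\Phi_2=-\sum_{j=1}^2\big[(1-\nu)\ln(1-y_j)+\nu_j\ln y_j\big].
\end{equation}
The minimum is at $y_j=\nu_j/(1-\nu+\nu_j)$. Let $\nu_1\ge\nu_2$, so that $|z_1|\ge|z_2|$, and write
\begin{equation}
s(x_z)=\ln(1+X)-\ln X+\frac{\ln X}{1+X}.
\end{equation}
The first two terms average to $\ln P-\ln|z_1|^2=-\ln y_1$. By Eq.~\eqref{factor} and $\av{x_z}=\nu$, the weight $(1+X)^{-1}$ is $1-\nu$ times the Poisson kernel at the point $-t$. The function $\zeta\mapsto\ln\big||z_1|+|z_2|\zeta\big|^2$ is the Poisson integral of $\ln X$. The third term therefore averages to
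\begin{equation}
(1-\nu)\ln(|z_1|-|z_2|t)^2=(1-\nu)\ln\big[Py_1(1-y_2)^2\big].
\end{equation}
Adding the terms, we obtain, for two incommensurate modes and every $\nu<1$,
\begin{equation}\label{twomode}
\lim_{N\to\infty}\frac{C_r(\psi)}N=\nu\ln\frac{1-\nu_2}{\nu_1}+(1-\nu)\ln\frac{1-\nu_2}{1-\nu_1},\qquad\nu_1\ge\nu_2 .
\end{equation}
The single-mode value $s(\nu)$ of Ref.~\cite{Vieira} is recovered as $\nu_2\to0$.

If the modes are commensurate, $g_2/g_1$ is uniform over the $q$-th roots of unity for some $q\ge2$. With $\theta=\arg(z_2/z_1)$, Eq.~\eqref{twoPhi} acquires the term $(2/q)\ln|1-(-te^{i\theta})^q|$. On each torus this is maximal when $(-e^{i\theta})^q=-1$, where it equals $(2/q)\ln(1+t^q)$. The resulting function of $(y_1,y_2)$ diverges at the boundary of the square, so it has a minimum. This minimum gives a critical point $z_0$ as in Lemma~\ref{torus}, and all maximizers on its torus have the same distribution of $|\phi_z|$. Hence $C_r/N\to h(z_0)$, again for every $\nu<1$.

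\medskip\noindent\emph{Dilute limit.}
We return to general resonances, fix the fractions $\lambda_j=\nu_j/\nu$, and let $\nu\to0$ after $N\to\infty$. Define
\begin{equation}
X_\theta=\Big|\sum_j\sqrt{\lambda_j}\,e^{i\theta_j}g_j\Big|^2,\qquad
Q(\theta)=\av{X_\theta^2},\qquad\Delta(\theta)=\av{X_\theta\ln X_\theta}.
\end{equation}
Let $\Theta$ be the set of phases at which $Q$ takes its minimum $Q_0$.

\begin{theorem}\label{dilute}
Let $c(\nu)$ be any limit point of $C_r(\psi)/N$. As $\nu\to0$, every limit point of the loss per magnon, $[s(\nu)-c(\nu)]/\nu$, lies between $\min_\Theta\Delta$ and $\max_\Theta\Delta$. On $\Theta$,
\begin{equation}\label{onebit}
0\le\Delta\le\ln Q_0\le\ln\Big(2-\sum_j\lambda_j^2\Big)<\ln2 .
\end{equation}
\end{theorem}

\begin{proof}
Let $z$ satisfy the real parts of Eq.~\eqref{critical}, and put $\theta_j=\arg z_j$. Then $\av{x_z}=\nu$, and Eq.~\eqref{spread} with $\nu'=1/(2r)$ gives $|z|^2=O(\nu)$. Expanding Eq.~\eqref{critical} yields $|z_j|^2=\nu_j+O(\nu^2)$. Consequently, uniformly in $\theta$,
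\begin{equation}\label{expansion}
2\Phi_2(z)=\sum_j\nu_j(1-\ln\nu_j)-\frac{\nu^2}2Q(\theta)+O(\nu^3).
\end{equation}
Every contour meets each set $\{\arg z=\theta\}$, because the complement of this set retracts onto a punctured torus, whose $r$-th homology vanishes. So $E_2$ is at least the minimum of $\Phi_2$ on that set, and a minimizer satisfies the real parts of Eq.~\eqref{critical}. Taking $\theta\in\Theta$ and comparing with Eq.~\eqref{expansion} at the points of $K$, we find that all dominant waves have $Q(\theta)\le Q_0+O(\nu)$. Their phases therefore approach $\Theta$.

For these waves $x_z=\nu X_\theta+O(\nu^2)$ and $\av{x_z}=\nu$. Using $s(x)=x-x\ln x+O(x^2)$, we get $h(z)=s(\nu)-\nu\Delta(\theta)+o(\nu)$. Theorem~\ref{density} now gives the first claim. Since $\av{X_\theta}=1$, Jensen's inequality gives $0\le\Delta\le\ln Q$. Finally, $Q_0$ is at most the mean of $Q$ over all phases, which is $2-\sum_j\lambda_j^2$.
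\end{proof}

The state thus selects the relative phases that make the interference pattern flattest in the sense of $Q$. Two incommensurate modes with equal fillings lose $1-\ln2$ per magnon, by Eq.~\eqref{twomode}. The same constant is the total loss found for two particles in Ref.~\cite{Ye}. At momentum difference $\pi$, however, two particles lose $\ln2$~\cite{Ye}, while two condensates lose nothing per magnon.

For many equally filled modes, the loss depends on the arithmetic of the momenta. If the modes are independent, the central limit theorem and the bound $Q<2$ give $\Delta\to\int_0^\infty X\ln X\,e^{-X}dX=1-\gamma_{\rm E}$ as $r\to\infty$, where $\gamma_{\rm E}$ is Euler's constant. If instead the momenta form an arithmetic progression, then $\Delta\to0$ on $\Theta$. This follows from Eq.~\eqref{onebit} and Kahane's theorem~\cite{Kahane} that there are polynomials $\sum_{j=1}^re^{i\theta_j}\zeta^j$ of modulus $[1+o(1)]\sqrt r$ uniformly on $|\zeta|=1$, which implies $Q_0\to1$.

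\section{Coherence thermodynamics}
\label{IV}

Reference~\cite{Vieira} treats the coherence density $c=\lim C_r/N$ as an entropy. It defines an inverse coherence temperature and a heat capacity per site by
\begin{equation}
\beta_C=\frac1{\mathcal T_C}=\Big(\frac{\partial c}{\partial u}\Big)_{\{\lambda_j\}},\qquad
\mathcal C=\Big(\frac{\partial u}{\partial\mathcal T_C}\Big)_{\{\lambda_j\}}.
\end{equation}
We hold the mode fractions fixed and, as in that work, assign the free-magnon energy density $u=\nu\bar\epsilon$. Here $\bar\epsilon=\lim\sum_j\lambda_j\epsilon_{k_j}$ is assumed to exist and be positive. By Eq.~\eqref{subsystem}, $\beta_C$ is the same for all macroscopic subsystems.

Theorem~\ref{maximal} tells us when the two-level gas describes a multi-mode state. If a flat wave exists, then $c=s(\nu)$ and $\nu=(e^{\beta_C\bar\epsilon}+1)^{-1}$, whatever the number of modes. Otherwise $C_r/N$ stays below the two-level entropy for all $\nu<\nu_*$.

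As an application, take two incommensurate modes with equal fillings, for example a generic pair $\pm k$. Equation~\eqref{twomode} gives
\begin{equation}
c(\nu)=\nu\ln\frac{2-\nu}{\nu},\qquad c''(\nu)=-\frac4{\nu(2-\nu)^2}<0 .
\end{equation}
The equation of state and the heat capacity are
\begin{equation}
\beta_C\bar\epsilon=\ln\frac{2-\nu}\nu-\frac2{2-\nu},\qquad
\mathcal C=(\beta_C\bar\epsilon)^2\,\frac{\nu(2-\nu)^2}4 .
\end{equation}
At low temperature, $\nu\simeq(2/e)\,e^{-\beta_C\bar\epsilon}$, so interference acts as an effective degeneracy $2/e$ of the excited level. The temperature becomes negative at $\nu\approx0.436$, before population inversion. As $\nu\to1$, the quantity $\beta_C\bar\epsilon$ tends to $-2$, whereas it diverges for a single mode.

The coherence density is also singular as a function of the imbalance $d=(\nu_1-\nu_2)/2$ at fixed $\nu$. In the expansion of Eq.~\eqref{twomode} the term linear in $|d|$ vanishes, but there is a term
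\begin{equation}
\frac83\Big[\frac1{(2-\nu)^2}-\frac1{\nu^2}\Big]\,|d|^3 .
\end{equation}
This third-order singularity marks the point at which the interference pattern acquires nodes.

\section{Conclusions}
\label{V}

We have extended the theory of magnon-induced coherence from one condensate to any fixed number of them. For $\nu<\nu_*$, the logarithmic $l_1$ coherence per site is given by a min--max formula for all momenta, and the relative entropy of coherence is governed by the dominant interference patterns. In this range, maximal density of $C_r$ is equivalent to the existence of a flat wave. For independent modes, for two modes, and for modes admitting a flat wave, $\lim C_r/N$ is determined at every filling below one.

Three cases remain open. When some modes are commensurate, the general theorem requires $\nu<\nu_*$, where $\nu_*\ge1/r$. When dominant waves with different entropies coexist, we obtain for $C_r$ only the bounds~\eqref{Cr}. When the number of modes grows with $N$, only Proposition~\ref{finite} applies. It would also be interesting to learn whether a similar selection of phases governs the coherence of interacting Bethe eigenstates.

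\end{document}
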